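\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}

\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\lc}[1]{\mathrm{H}^0_{\gm}(#1)}
\newcommand{\jmult}[1]{\mathrm{j}_d(I, #1)}
\newcommand{\mult}[1]{\mathrm{e}_I(#1)}
\newenvironment{proof}{\noindent{\it Proof.}\hspace{0.5ex}}
  {\hfill$\square$\par\vspace{1em}}

\begin{document}

\title{\Large A short proof of the length formula for j-multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The length formula expresses the j-multiplicity of an ideal on a module
as the length of a single quotient, formed with general elements of the
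ideal. We prove it using the snake lemma and the Artin-Rees lemma,
without analytic spread or the theory of Hilbert polynomials.
The additive formula follows as a corollary.
\end{abstract}

\section{Introduction}

Let $I$ be a proper ideal in a Noetherian local ring $(R, \gm)$ whose
residue field $k$ is infinite. For a positive integer $d$ and a finitely
generated $R$-module $M$ with $\dim M \leq d$, the {\it j-multiplicity}
is the number
\[
\jmult{M} = \lim_{n \rightarrow \infty}
\frac{(d-1)!}{n^{d-1}}\, \len \lc{I^nM/I^{n+1}M}\,.
\]
Take general elements $a_1, \dots, a_d$ of $I$ and put
$N = M/((a_1, \dots, a_{d-1})M :_M I^\infty)$.
The length formula asserts that
\[
\jmult{M} = \mult{N} = \len N/a_dN\,.
\]
It is due to Achilles and Manaresi \cite[3.8]{am}, and in this
generality it is the main theorem of Nishida and Ulrich \cite[3.6]{nu}.

The formula is proved by cutting with general elements, and the
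difficulty is that $\mathrm{H}^0_\gm$ is not right exact.
In \cite{nu} the resulting error term is shown to have small dimension.
That argument passes through seven lemmas. It needs the Hilbert
polynomial and the dimension of $L = \gr_I(M)$, a vanishing criterion in
terms of analytic spread, and a saturation after each cut.
Polini and Xie \cite[Section 2]{px2} later showed that a general cut
preserves the lower Hilbert coefficients of $\lc{L}$ as well.
They use bigraded Hilbert polynomials, a $d$-sequence in $\gm$ and a
specialization argument. An approach through the polar multiplicities of
Kleiman and Thorup is given by Cid-Ruiz \cite{c}.

Here we arrange that there is no error term. We write $\lc{L}$ as the
kernel of one element $y \in \gm$, chosen before any cut is made.
If the cuts are filter regular for $L/yL$ as well as for $L$, then
this kernel commutes with them in large degrees, by the snake lemma.
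This is the content of \ref{2.2}. The element $y$ takes the place of the
$d$-sequence of \cite{px2}, and for general elements the conclusion of
\ref{2.2} is essentially the theorem of that paper; our contribution is
the direct argument. The other two lemmas we need, \ref{2.1} and
\ref{3.1}, are standard facts about superficial elements
(cf. \cite[Section 8.5]{hs}), and we include their proofs.
Beyond the snake lemma, we use only associated primes, the Artin-Rees
lemma with Krull's intersection theorem, and the fact that a
non-zero-divisor lowers dimension. Even the existence of the limit
above comes out of the proof.

Section 2 treats graded modules. In Section 3 we prove the length
formula in \ref{3.2} and deduce additivity in \ref{3.3}.
As in the proof in \cite{nu}, general elements are chosen one after
another. A supplement, \ref{3.4}, shows that they can also be chosen all
at once, which is the form of the theorem used in \cite{px1}.
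The last section shows by an example that $L/yL$ cannot be left out.

\section{Graded case}

Let $G = \oplus_{n \geq 0}\, G_n$ be a Noetherian graded ring with
$G_0 = R$ and $G = R[G_1]$, and let $L$ be a finitely generated graded
$G$-module. We put $h_L(n) = \len \lc{L_n}$, and we write
$\Delta h(n) = h(n) - h(n-1)$ for any numerical function $h$.

An element $f \in G_1$ is {\it filter regular} for $L$ if
$f : L_{n-1} \ra L_n$ is injective for $n \gg 0$.
We call $f_1, \dots, f_s \in G_1$ a {\it filter regular sequence} for
$L$ if each $f_i$ is filter regular for $L/(f_1, \dots, f_{i-1})L$.
A statement holds for {\it general} $f_1, \dots, f_s$ if it holds
whenever the class of each $f_i$ lies in a suitable non-empty Zariski
open subset of $G_1/\gm G_1$, which may depend on $f_1, \dots, f_{i-1}$.

\begin{lem}\label{2.1}
General elements $f_1, \dots, f_s$ of $G_1$ form a filter regular
sequence for $L$.
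\end{lem}
\begin{proof}
We may assume $s = 1$. Suppose that $f \in G_1$ avoids every
$P \in \mathrm{Ass}_G\, L$ with $G_+ \not\subseteq P$.
Then all associated primes of $0 :_L f$ contain $G_+$. So this module is
killed by a power of $G_+$ and vanishes in large degrees, that is, $f$ is
filter regular. By Nakayama's lemma, each of the finitely many primes to
be avoided gives a proper subspace of $G_1/\gm G_1$.
As $k$ is infinite, the complement of their union is a non-empty open set.
\end{proof}

\begin{lem}\label{2.2}
There exists $y \in \gm$ with the following property.
If $f_1, \dots, f_s$ is any filter regular sequence for $L \oplus L/yL$
and $Q = L/(f_1, \dots, f_s)L$, then
\[
h_Q(n) = \Delta^s h_L(n) \quad \mbox{for $n \gg 0$}\,.
\]
\end{lem}
\begin{proof}
Put $W = \lc{L}$. No associated prime of the $G$-module $L/W$ contains
$\gm$, so by prime avoidance some $x \in \gm$ is a non-zero-divisor on
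$L/W$. Replacing $x$ by a power, we may assume $xW = 0$.
Let $y = x^2$. Then $0 :_L y = W$.

For $n \gg 0$, apply the snake lemma to multiplication by $y$ on
\[
0 \ra L_{n-1} \stackrel{f_1}{\ra} L_n \ra [L/f_1L]_n \ra 0\,.
\]
Since $f_1$ is injective on $L_{n-1}/yL_{n-1}$, the connecting map is
zero, and we obtain the exact sequence
\[
0 \ra (0 :_{L_{n-1}} y) \ra (0 :_{L_n} y) \ra (0 :_{[L/f_1L]_n} y)
\ra 0\,.
\]
This step used only that $f_1$ is filter regular for $L \oplus L/yL$,
so it can be repeated with $f_2$ and $L/f_1L$, and so on.
After $s$ steps we find that, for $n \gg 0$, the module $0 :_{Q_n} y$
is a homomorphic image of $W_n$ and has length $\Delta^s h_L(n)$.

In particular it is killed by $x$, so that
$0 :_{Q_n} x^2 = 0 :_{Q_n} x$. It therefore contains every element of
$Q_n$ killed by a power of $x$, and hence it contains $\lc{Q_n}$.
Having finite length, it equals $\lc{Q_n}$.
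\end{proof}

\section{Local case}

Let $I$ and $M$ be as in the introduction. We take for $G$ the Rees
algebra $R[It]$ and for $L$ the $G$-module
$\gr_I(M) = \oplus_{n \geq 0}\, I^nM/I^{n+1}M$.
Elements $a_i \in I$ are general if the elements $a_it \in G_1$ are.
We agree that the zero module has dimension $-\infty$.
If $\dim N \leq 1$ and $N/IN$ has finite length, then $\mult{N}$ is the
eventual value of $\len I^nN/I^{n+1}N$.

\begin{lem}\label{3.1}
Let $a \in I$ be such that $at$ is filter regular for $L$.
Then the following hold for $n \gg 0$.
\begin{itemize}
\item[{\rm (i)}]
$a$ is a non-zero-divisor on $I^nM$.
\item[{\rm (ii)}]
$I^n(M/aM) \cong I^nM/aI^{n-1}M$, and the natural surjection
$L/(at)L \ra \gr_I(M/aM)$ is bijective in degree $n$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $c$ so that $at$ is injective on $L_p$ for all $p \geq c$.
By Krull's intersection theorem, a nonzero element of $I^cM$ has finite
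$I$-adic order in $M$, and multiplication by $a$ raises this order by
exactly one. This proves (i), and it shows that
$aI^cM \cap I^nM = aI^{n-1}M$ for $n > c$.
By the Artin-Rees lemma, $aM \cap I^nM \subseteq aI^cM$ for $n \gg 0$.
Hence $aM \cap I^nM = aI^{n-1}M$, which gives both assertions of (ii).
\end{proof}

\begin{thm}\label{3.2}
Let $\dim M \leq d$, where $d \geq 1$, and let $a_1, \dots, a_d$ be
general elements of $I$. Put
$N = M/((a_1, \dots, a_{d-1})M :_M I^\infty)$.
Then $\dim N \leq 1$, the element $a_d$ is a non-zero-divisor on $N$, and
\[
\jmult{M} = \mult{N} =
\len \frac{M}{((a_1, \dots, a_{d-1})M :_M I^\infty) + a_dM}\,.
\]
More precisely, this holds whenever $a_1t, \dots, a_dt$ is a filter
regular sequence for $L \oplus L/yL$, with $y$ as in {\rm \ref{2.2}}.
\end{thm}
\begin{proof}
By \ref{2.1} it suffices to prove the last statement.
Put $M_i = M/(a_1, \dots, a_i)M$. By induction on $i$ and (ii) of
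\ref{3.1}, the natural map
\begin{equation}\label{eq:1}
L/(a_1t, \dots, a_it)L \ra \gr_I(M_i)
\end{equation}
is bijective in large degrees, and \ref{3.1} applies to $a_{i+1}$ and
$M_i$ for each $i < d$. So for $n \gg 0$ the element $a_{i+1}$ is a
non-zero-divisor on $I^nM_i$, and $I^{n+1}M_{i+1}$ embeds in
$I^nM_i/a_{i+1}I^nM_i$. It follows that
\[
\dim I^nM_i \leq d - i \quad \mbox{for $0 \leq i \leq d$ and $n \gg 0$}\,.
\]
In particular $I^nM_d$ has finite length, and so it is zero for $n \gg 0$.

Write $a = a_d$ and $K = M_{d-1}$, so that $N = K/(0 :_K I^\infty)$,
and let $n \gg 0$. By (ii) of \ref{3.1}, the vanishing of $I^{n+1}M_d$
means $I^{n+1}K = aI^nK$. Since $a$ is a non-zero-divisor on $I^nK$, we
have $I^nK \cap (0 :_K I^\infty) = 0$. Thus $K \ra N$ maps $I^nK$
isomorphically onto $I^nN$. We conclude that $\dim I^nN \leq 1$,
that $a$ is a non-zero-divisor on $I^nN$, and that $I^{n+1}N = aI^nN$.

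If $u \in N$ and $au = 0$, then $a$ kills $I^nu \subseteq I^nN$.
So $I^nu = 0$, and $u = 0$ because $0 :_N I^\infty = 0$.
Hence $a$ is a non-zero-divisor on $N$, and
$N \cong a^nN \subseteq I^nN$ has dimension at most one.
Therefore $N/aN$ and $N/I^nN$ have finite length.
As $aN/aI^nN \cong N/I^nN$, we get
\[
\len N/I^{n+1}N = \len N/aI^nN = \len N/aN + \len N/I^nN\,.
\]
So $I^nN/I^{n+1}N$ has length $\len N/aN$, that is,
$\mult{N} = \len N/aN$.

By (\ref{eq:1}), the module $I^nN/I^{n+1}N \cong I^nK/I^{n+1}K$ is the
component of degree $n$ of $L/(a_1t, \dots, a_{d-1}t)L$.
Hence \ref{2.2} gives
\[
\Delta^{d-1} h_L(n) = \len N/aN \quad \mbox{for $n \gg 0$}\,.
\]
Summing $d-1$ times, we see that $h_L(n)$ is eventually a polynomial of
degree at most $d-1$ in which $n^{d-1}$ has coefficient
$(\len N/aN)/(d-1)!$. Thus $\jmult{M} = \len N/aN$.
\end{proof}

The additive formula is due to Flenner, O'Carroll and Vogel
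\cite[6.1.7]{fov}; see also \cite[Section 3]{nu}.

\begin{cor}\label{3.3}
Let $0 \ra M' \ra M \ra M'' \ra 0$ be exact, with $\dim M \leq d$.
Then $\jmult{M} = \jmult{M'} + \jmult{M''}$.
\end{cor}
\begin{proof}
Choose $a_1, \dots, a_d$ as in \ref{3.2} for all three modules, and let
$N', N, N''$ be the corresponding quotients.
Let $\gp$ be a prime not containing $I$. By (i) of \ref{3.1}, $a_{i+1}$
is a non-zero-divisor on $M''_\gp/(a_1, \dots, a_i)M''_\gp$.
So the given sequence, localized at $\gp$, stays exact modulo
$a_1, \dots, a_{d-1}$. In other words, the complex
$0 \ra N' \ra N \ra N'' \ra 0$ is exact at $\gp$.
Its terms have finite length modulo $I$, so its homology has finite
length. On modules $X$ for which $X/a_dX$ has finite length, the number
$\len X/a_dX - \len (0 :_X a_d)$ is additive by the snake lemma,
and it is zero if $X$ has finite length. Hence
$\len N/a_dN = \len N'/a_dN' + \len N''/a_dN''$, and \ref{3.2} applies.
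\end{proof}

In \cite{px1}, elements $a_i = \sum_j \lambda_{ij}b_j$ of
$I = (b_1, \dots, b_m)$ are called general if the residue class
$\overline{\lambda}$ of the whole matrix $(\lambda_{ij})$ lies in one
dense open subset of $k^{dm}$. Since $y$ does not depend on the $a_i$,
Theorem \ref{3.2} holds in this sense too: apply the next lemma to
$X = L \oplus L/yL$. Its proof adapts an argument of Xie \cite[2.3]{x}.
It uses generic freeness \cite[14.4]{e}: if $B$ is a Noetherian domain
and $Z$ is a finitely generated module over a finitely generated
$B$-algebra, then $Z_\varphi$ is free over $B_\varphi$ for some
$0 \neq \varphi \in B$.

\begin{lem}\label{3.4}
Let $X$ be a finitely generated graded $G$-module. There is a nonzero
polynomial $\varphi \in B = k[z_{ij} : 1 \leq i \leq d,\ 1 \leq j \leq m]$
such that $a_1t, \dots, a_dt$ is a filter regular sequence for $X$
whenever $\varphi(\overline{\lambda}) \neq 0$.
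\end{lem}
\begin{proof}
Put $Y = \oplus_n\, \gr_\gm(X_n)$. This is a finitely generated module
over $\gr_\gm(R)[T_1, \dots, T_m]$, graded by $n$, with $T_j$ acting as
$b_jt$. The element $a_it$ acts on $Y$ as
$\sum_j \overline{\lambda}_{ij}T_j$.
If $f \in G_1$ is injective on $Y_{n-1}$, then $f : X_{n-1} \ra X_n$
preserves $\gm$-adic orders. It is therefore injective, and
$\gr_\gm(X_n/fX_{n-1}) = Y_n/fY_{n-1}$.
By induction, a filter regular sequence for $Y$ is also one for $X$.

Put $F_i = \sum_j z_{ij}T_j$ and
$Y^{(i)} = (Y \otimes_k B)/(F_1, \dots, F_i)(Y \otimes_k B)$.
The module $Y^{(i-1)}$ is a polynomial extension in the variables
$z_{i1}, \dots, z_{im}$, so its associated primes are extended from the
ring without these variables. Such a prime contains $F_i$ only if it
contains $T_1, \dots, T_m$. As in the proof of \ref{2.1}, it follows that
\[
0 \ra Y^{(i-1)}_{n-1} \stackrel{F_i}{\ra} Y^{(i-1)}_n \ra Y^{(i)}_n \ra 0
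\]
is exact for $n \gg 0$. Choose $\varphi \neq 0$ so that
$Y^{(1)}, \dots, Y^{(d)}$ become free over $B_\varphi$.
Their graded components then become flat, so these sequences stay exact
under the specialization $z \mapsto \overline{\lambda}$ whenever
$\varphi(\overline{\lambda}) \neq 0$.
Thus $a_1t, \dots, a_dt$ is a filter regular sequence for $Y$.
\end{proof}

\section{An example}

We show that filter regularity for $L$ alone does not suffice in
\ref{3.2}.

\begin{ex}\label{4.1}
Let $M = R = k[[u, v]]$, $I = (u^2, uv)$ and $d = 2$.
For $r \geq 1$ put $a_1 = u(u + v^r)$ and $a_2 = uv$.
Then $a_1t, a_2t$ is a filter regular sequence for $L$, but
\[
\mathrm{j}_2(I, R) = 2 \quad \mbox{and} \quad \len N/a_2N = r + 1\,.
\]
\end{ex}
\begin{proof}
As $I = u\gm$, we may identify $L_n$ with $\gm^n/u\gm^{n+1}$.
For $n \geq 1$ we have $\lc{L_n} = u\gm^{n-1}/u\gm^{n+1}$, which has
length $2n + 1$. So $\mathrm{j}_2(I, R) = 2$.
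Put $w = u + v^r$. Since $a_1R = uR \cap wR$, we have
$N = R/wR \cong k[[v]]$ and $IN = a_2N = v^{r+1}N$.

The element $a_1t$ acts on $L$ as multiplication by $w$.
This is injective because $w$ has order one and is prime to $u$.
By \ref{3.1}, and because $I^n \cap wR \subseteq a_1R$ for $n \geq 1$,
the module $L/(a_1t)L$ agrees in large degrees with $\gr_I(N)$,
on which $a_2t$ is injective.
\end{proof}

In this example one can take $x = v^2$ and $y = v^4$ in the proof of
\ref{2.2}. For $r \geq 2$, the class of $v^{n+2}$ is a nonzero element of
$L_{n-1}/yL_{n-1}$ killed by $a_1t$. So the module $L/yL$ rules out
exactly those values of $r$ for which the formula fails, in the sense
that each of them violates the hypothesis of \ref{3.2} on this summand.

\end{document}
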